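\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TC}{\textsc{$\ell$-Tree Cover}}

\title{The Hardness of Covering a Metric by Few Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree cover represents a finite metric by a few trees, so that every distance is approximated in at least one of them. Much is known about the stretch that a given number of trees guarantees in the worst case. We ask how well the best cover of a \emph{given} metric can be computed.

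We prove that it is NP-hard to tell whether an $n$-point metric has a cover by two trees with constant stretch, or every cover by two trees has stretch more than $n^{1/2-\eps}$. The exponent is optimal, since stretch $O(\sqrt{n\log n})$ can always be achieved in polynomial time. The same inapproximability factor holds for point sets in $\R^3$, whereas in the plane two trees always give constant stretch. For unweighted graphs, where the best single tree can be approximated within a constant factor, we obtain a gap of $n^{1/4-\eps}$.

We also prove that, for every fixed number $\ell\ge2$ of spanning trees and every fixed multiplicative and additive stretch, deciding whether a graph has a cover is NP-complete. In particular, it is NP-complete to decide whether two spanning trees can preserve all distances exactly. All our lower bounds persist if the trees may use Steiner points and arbitrary non-contracting edge lengths.
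\end{abstract}

\section{Introduction}\label{sec:intro}

One tree is rarely enough to describe a metric, but a handful of trees often is. If every pair of points has a short path in one of a few trees, then routing and distance queries reduce to the same tasks on trees. This is the idea behind tree covers and collective tree spanners~\cite{GKR,DYL,BFN}.

Let $(X,d)$ be a metric space with $n$ points. A \emph{dominating tree} is an edge-weighted tree $T$ with $X\subseteq V(T)$ and $d_T(x,y)\ge d(x,y)$ for all $x,y\in X$. Its vertices outside $X$ are \emph{Steiner points}. Dominating trees $T_1,\dots,T_\ell$ form an \emph{$(\alpha,\beta)$-cover} if
\[
\min_i d_{T_i}(x,y)\le\alpha\, d(x,y)+\beta\qquad\text{for all }x,y\in X.
\]
The \emph{stretch} of the trees is the least $\alpha$ for which they form an $(\alpha,0)$-cover, and a cover of stretch $1$ is \emph{exact}. Two narrower classes of trees are common. One consists of the spanning trees of the complete graph $K_X$ with edge lengths $d$. The other, for the metric of a graph $G$, consists of the spanning trees of $G$.

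Agrawal, Fomin, Golovach, Saurabh, and Simonov~\cite{AFGSS} recently studied tree covers as an optimization problem. They showed that deciding whether $\ell$ spanning trees of $K_X$ preserve $\ell(n-1)+k$ distances exactly is fixed-parameter tractable in $k$, and is NP-hard for $\ell=1$. Their algorithm applies when the number of preserved pairs is close to the trivial guarantee. Applications of tree covers need \emph{all} pairs, which raises the following question.
\begin{quote}
\emph{If a metric can be covered well by a few trees, can we find such a cover?}
\end{quote}
For fixed $\ell$, $\alpha$, and $\beta$, the decision version reads as follows.

\par\medskip\noindent\begin{minipage}{\linewidth}\hrule\smallskip
\TC\par\smallskip
\emph{Input:} A finite metric space, or a connected unweighted graph.\par\smallskip
\emph{Question:} Is there an $(\alpha,\beta)$-cover by $\ell$ trees?
\smallskip\hrule\end{minipage}\par\medskip

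For one tree, the answer is largely positive. An exact tree can be found in polynomial time~\cite{Buneman,CC}, and for unweighted graphs the optimal stretch of a dominating tree can be approximated within a constant factor~\cite{BIS}.

\subparagraph{Our results.}
We show that the answer is negative from two trees on. Bartal, Fandina, and Neiman~\cite{BFN} cover every $n$-point metric by two trees with stretch $O(\sqrt{n\log n})$ in polynomial time. Our main theorem says that this exponent cannot be improved even on inputs that admit constant stretch, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $\eps>0$, it is NP-hard to distinguish between the following cases for an $n$-point metric $(X,d)$ with polynomially bounded integer distances:
\begin{itemize}
\item[(yes)] some two spanning trees of $K_X$ have stretch at most $C$;
\item[(no)] every two dominating trees have stretch more than $n^{1/2-\eps}$.
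\end{itemize}
\end{theorem}

The hardness survives in the two most familiar classes of metrics.

\begin{theorem}\label{thm:special}
There is a constant $C$ such that the following problems are NP-hard for every $\eps>0$.
\begin{itemize}
\item[(a)] Given an unweighted $n$-vertex graph, distinguish whether some two of its spanning trees have stretch at most $C$, or every two dominating trees have stretch more than $n^{1/4-\eps}$.
\item[(b)] Given a set $X$ of $n$ points of $\Z^3$ with the Euclidean metric, distinguish whether some two spanning trees of $K_X$ have stretch at most $n^{\eps}$, or every two dominating trees have stretch more than $n^{1/2-\eps}$.
\end{itemize}
\end{theorem}

Dimension three is the least possible in (b), because every planar point set has a cover by two trees with constant stretch~\cite{BKT,LMSZ}. A second reduction handles all numbers of trees and all stretch values.

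\begin{theorem}\label{thm:all}
Fix an integer $\ell\ge2$ and rationals $\alpha\ge1$ and $\beta\ge0$. Given a connected unweighted bipartite graph, it is NP-hard to distinguish whether it has an $(\alpha,\beta)$-cover by $\ell$ of its spanning trees, or has no $(\alpha,\beta)$-cover by $\ell$ dominating trees. In particular, \TC\ for spanning trees is NP-complete.
\end{theorem}

For $(\alpha,\beta)=(1,0)$ our graphs have diameter at most four, which gives the following.

\begin{corollary}
For every fixed $\ell\ge2$, it is NP-complete to decide whether $\ell$ spanning trees of $K_X$ preserve all distances of $(X,d)$, even if all nonzero distances are in $\{1,2,3,4\}$. The problem remains NP-hard for dominating trees.
\end{corollary}

Thus the coverage problem of~\cite{AFGSS} is NP-hard when the number of trees is two and the number of unpreserved pairs is zero. The same holds for the abstract Steiner variant proposed there.

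\subsection{Related work}

\subparagraph{Worst-case bounds.}
Chen, Tan, and Xu~\cite{CTX} showed that two trees may need stretch $\Omega(\sqrt n)$. For $\ell$ trees, the lower bound of Chen, Huang, Tan, and Xu~\cite{CHTX} and the upper bound of Petruschka, Petruschka, and Tzalik~\cite{PPT} give an exponent of order $1/\ell^2$. Le, Pham, Than, and Tran~\cite{LPTT} proved that constant stretch in planar and minor-free graphs takes exactly three trees. These results do not address the optimum of an individual input.

\subparagraph{Computing a single tree.}
Cai and Corneil~\cite{CC} proved that finding a spanning tree of stretch $t$ in an unweighted graph is NP-hard for each $t\ge4$. Emek and Peleg~\cite{EP} gave an $O(\log n)$-approximation. For a metric with optimal stretch $c$ and ratio $\Delta$ between its extreme distances, B\u{a}doiu, Indyk, and Sidiropoulos~\cite{BIS} find a dominating tree of stretch $(c\log n)^{O(\sqrt{\log\Delta})}$. This is $n^{o(1)}$ in the regime of Theorem~\ref{thm:main}, so that theorem has no analogue for one tree unless $\mathrm P=\mathrm{NP}$.

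\subparagraph{Collective tree spanners.}
Dragan, Yan, and Lomonosov~\cite{DYL} introduced $(1,\beta)$-covers by spanning trees and raised the question of their complexity. Theorem~\ref{thm:all} settles it on general graphs for all $\ell\ge2$ and all $\beta$. We know of no earlier hardness result for covers by a fixed number $\ell\ge2$ of trees.

\subparagraph{Topological hardness.}
Matou\v{s}ek and Sidiropoulos~\cite{MS} used topology to prove polynomial inapproximability of embeddings into $\R^d$. Skotnica and Tancer~\cite{ST} proved that covering a $2$-complex by two collapsible pieces is NP-hard. These results are close to ours in spirit, but we do not use their reductions.

\subsection{Technical overview}

\subparagraph{A connection that cannot be cut.}
A tree must cut every long cycle of the metric~\cite{RR}. Chen, Tan, and Xu~\cite{CTX} observed that the cuts of two trees in a good cover must stay apart. In a subdivided graph this is no restriction, as the two trees can cut an edge at different places. We therefore replace each edge $pq$ of a graph $\Gamma$ by a finely meshed \emph{sphere} whose poles are attached to $p$ and $q$. A cut through the body of the sphere contains a long cycle, which the other tree would have to cut as well. Hence the sphere can be cut only near a pole. Only one tree can cut near a given vertex of $\Gamma$, so a good cover partitions $\Gamma$ into two induced forests. Finding such a partition is NP-hard.

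\subparagraph{Constant stretch and the exponent.}
For the converse, we cover the sphere by two mutually dual trees. This is a variant of the two-tree covers of the plane~\cite{BKT,LMSZ,CTX}, arranged so that both trees preserve distances to both poles up to a constant. The lower bound needs only a sample of the sphere whose spacing is proportional to the distance from the poles. A sample of $O(m^2\log m)$ points forces stretch $\Omega(m)$, which gives the exponent $1/2$.

\subparagraph{Any number of trees.}
For Theorem~\ref{thm:all} we take the incidence graph of a hypergraph of large girth and add a distant root. Its distance is tuned so that the tree grown from the root misses only the pairs that are adjacent or are two hyperedges with a common vertex. These pairs force almost every vertex to choose a tree, and a density argument turns the choices into a coloring. The hypergraphs come from the deletion method of Erd\H{o}s~\cite{Erdos}.

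\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the tools shared by both reductions. Section~\ref{sec:struct} analyzes the sphere. Theorems~\ref{thm:main} and~\ref{thm:special} are proved in Section~\ref{sec:gap}, and Theorem~\ref{thm:all} in Section~\ref{sec:all}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[w]=\{1,\dots,w\}$. In a multigraph, two parallel edges form a cycle. The edges of a weighted tree are viewed as segments, so that balls in the tree are connected.

\subparagraph{Steiner points.}
Gupta~\cite{Gupta} proved that, for every weighted tree $T$ and every $X\subseteq V(T)$, there is a weighted tree $T'$ on the vertex set $X$ with $d_T\le d_{T'}\le8d_T$ on $X$. If $T$ dominates $(X,d)$, then resetting the length of each edge $xy$ of $T'$ to $d(x,y)$ increases no distance. Hence a cover by dominating trees yields a cover by spanning trees of $K_X$, with stretch at most $8$ times larger.

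\subparagraph{Two facts about trees.}
The first fact is the step from~\cite{CTX} that keeps two cuts apart.

\begin{observation}\label{obs:two}
If $\min\{d_{T_1}(x,y),d_{T_2}(x,y)\}\le D$ for all $x,y$ in a set $S$, then $S$ has diameter at most $3D$ in $T_1$ or in $T_2$.
\end{observation}

\begin{proof}
We may assume that $d_{T_1}(u,v)>2D$ for some $u,v\in S$. Then $d_{T_2}(u,v)\le D$. Every point of $S$ is farther than $D$ in $T_1$ from $u$ or from $v$, and hence is within $D$ of that point in $T_2$.
\end{proof}

The second fact is our form of the cycle argument of~\cite{RR}. It rests on the chordality of intersection graphs of subtrees~\cite{Gavril}.

\begin{lemma}\label{lem:balls}
Let $Y$ be the intersection graph of a finite indexed family of closed balls in a tree. Let $\omega$ map $E(Y)$ to a vector space over $\mathbb F_2$. If $\omega$ sums to zero on every triangle, then it sums to zero on every closed walk and on every subgraph with even degrees.
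\end{lemma}

\begin{proof}
It suffices to consider a cycle of length at least four. Root the tree, and choose the ball on the cycle whose highest point $z$ is farthest from the root. Each of its two neighbors on the cycle contains a descendant of $z$ and reaches at least as high as $z$, so both contain $z$. They are therefore adjacent. This chord splits the cycle into a triangle and a shorter cycle, and we conclude by induction.
\end{proof}

\subparagraph{Encoding formulas.}
Let $\Phi$ be a 3-CNF formula and let $L\ge6$. We define the \emph{formula graph} $\Gamma(\Phi,L)$. Introduce a new variable $f$. For every variable $v$, including $f$, take a path of \emph{heavy} edges, of length at least one, whose vertices are labeled alternately $v$ and $\neg v$. For every clause, join $L$ of these vertices into a \emph{clause cycle} of \emph{light} edges. Three pairwise non-consecutive vertices of the cycle are labeled by the literals of the clause, and the others are labeled $f$. We make the paths long enough that the clause cycles are vertex-disjoint and no heavy edge has both ends on clause cycles. The size of the graph is $O(L|\Phi|)$.

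A coloring of the vertices by $1$ and $2$ is \emph{valid} if every heavy edge and every clause cycle receives both colors. In a valid coloring, each color induces a forest.

\begin{lemma}\label{lem:formula}
If $\Phi$ is satisfiable, then $\Gamma(\Phi,L)$ has a valid coloring in which color $1$ is an independent set. If it has any valid coloring, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Extend a satisfying assignment by setting $f$ to false, and give color $1$ to the vertices with true labels. This coloring is valid. Color $1$ is independent because every light edge has an end labeled $f$. Conversely, in a valid coloring the color depends only on the label, and opposite labels have opposite colors. Declare a literal true if its color differs from that of $f$. Then every clause contains a true literal.
\end{proof}

\section{Structural results}\label{sec:struct}

\begin{definition}[Pillows]
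Let $M=3^J$ and $Q=[-M,3M]^2$. Glue two copies of $Q$, the upper and the lower \emph{sheet}, along their boundary, the \emph{seam}. The \emph{pillow} $W$ is the graph formed by the unit grids of the two sheets. Its \emph{poles} are the two copies of the origin.
\end{definition}

The pillow is drawn on a sphere. Each pole is at distance $M$ from the seam. Sending each vertex to its coordinates in $Q$ does not increase distances, where $Q$ carries the $\ell_1$-metric.

\subsection{Covering a pillow}

\begin{lemma}\label{lem:cover}
There is an absolute constant $C_0$ such that every pillow $W$ has spanning trees $A$ and $B$ satisfying, for all vertices $x,y$ and both poles $o$,
\[
\min\{d_A(x,y),d_B(x,y)\}\le C_0\,d_W(x,y),\qquad
\max\{d_A(o,x),d_B(o,x)\}\le C_0\,d_W(o,x).
\]
\end{lemma}

\begin{proof}
For $0\le j\le J$, divide each sheet into squares of side $s_j=4\cdot3^j$, the \emph{$j$-cells}. Let $P_j$ be the graph of their corners and sides. Let $D_j$ be its dual, with vertices at the centers of the cells and with axis-parallel edges of length $s_j$, which fold over at the seam. Both graphs are drawn along edges of $W$. As point sets, $P_j\subseteq P_{j-1}$ and $D_j\subseteq D_{j-1}$, because the ratio $3$ is odd.

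We define spanning trees $A_j$ of $P_j$. Let $B_j$ consist of the duals of the edges of $P_j$ outside $A_j$. By planar duality, $B_j$ is a spanning tree of $D_j$. The tree $A_J$ consists of three sides of the seam. To obtain $A_{j-1}$, add to $A_j$
\begin{itemize}
\item the first and the last third of every edge of $P_j$, and
\item for each of the four vertices of $P_{j-1}$ inside a $j$-cell, the horizontal edge joining it to the nearer vertical side of the cell.
\end{itemize}
This is a spanning tree of $P_{j-1}$, and each of its vertices reaches the nearest vertex of $P_j$ in at most two edges.

Consider the nine subcells of a $j$-cell. The sides of the middle subcell are not in $A_{j-1}$, and neither are the vertical edges from its corners to the boundary of the $j$-cell. Hence the center of every subcell reaches the center of the $j$-cell in at most two edges of $B_{j-1}$. Also $B_j\subseteq B_{j-1}$, since an edge of $B_j$ crosses only sides of middle subcells and the middle third of an edge outside $A_j$. As $2(s_0+\dots+s_{j-1})<s_j$, we obtain:
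\begin{quote}
$(*)$ A vertex of $P_0$ lying in the face of $D_j$ around $v\in V(P_j)$ is within distance $s_j$ of $v$ in $A_0$. A vertex of $D_0$ lying in a $j$-cell is within distance $s_j$ of its center in $B_0$.
\end{quote}

Extend $A_0$ and $B_0$ to spanning trees $A$ and $B$ of $W$ by breadth-first search. Every vertex of $W$ is within distance $6$ in $A$ of a vertex of $P_0$, and within distance $6$ in $B$ of a vertex of $D_0$. Call these its \emph{anchors}. Applying $(*)$ with $j=J$ shows that both trees have diameter $O(M)$.

Let $x\ne y$, put $R=d_W(x,y)+6$, and let $K$ be the ball of radius $R$ around $x$ in $W$. It is connected and contains the anchors of $x$ and $y$. Choose the least $j$ with $s_j>8R$, so that $s_j\le24R$. If there is no such $j\le J$, the bound on the diameter suffices. If $K$ avoids $D_j$, then it lies in one face of $D_j$, and $(*)$ gives $d_A(x,y)\le12+2s_j$. If $K$ avoids $P_j$, the same bound holds for $d_B(x,y)$.

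Otherwise, $K$ contains a point $z$ of an edge $e$ of $P_j$, and $z$ is within $2R$ of $D_j$. The midpoint of $e$ is a nearest point of $D_j$ to $z$. Hence $K$ lies within distance $4R<s_j/2$ of this midpoint. It is thus contained in the union of the two $j$-cells incident to $e$, and also in the union of the two closed faces of $D_j$ around the ends of $e$. Either $e$ is in $A_j$ or its dual is in $B_j$. By $(*)$, the distance from $x$ to $y$ in the corresponding tree is at most $12+3s_j=O(d_W(x,y))$.

Finally, $P_j\cup D_j$ consists of lines whose fixed coordinate is an odd multiple of $3^j$. So each pole $o$ is at distance $3^j$ from $P_j\cup D_j$. For $x\ne o$, choose the least $j$ with $3^j>d_W(o,x)+6$, again using the diameter if there is none. The ball of radius $d_W(o,x)+6$ around $o$ avoids both $P_j$ and $D_j$. Hence $d_A(o,x)$ and $d_B(o,x)$ are at most $12+2s_j=O(d_W(o,x))$.
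\end{proof}

\subsection{A pillow cannot be cut}

Let $m\ge16$ be an integer with $m^2\le M<3m^2$. Place points $b_0,\dots,b_{m-1}$ at equal spacing, in cyclic order, along the boundary of $Q$. Put $\lambda_j=(1-1/m)^{|j|}$ and $r_j=\lambda_jM$. Let $h$ be the largest integer with $r_h\ge m$. Then $r_h\le2m$ and $1\le h\le m\ln(3m)$.

\begin{definition}[Nets]
The \emph{net} of $W$ is the cylindrical grid with \emph{nodes} $(a,j)\in\Z_m\times\{-h,\dots,h\}$, where $a$ is the \emph{column} and $j$ is the \emph{row}. The node $(a,j)$ stands for the vertex of $W$ obtained by rounding the coordinates of $\lambda_jb_a$ to nearest integers. It lies in the upper sheet if $j\ge0$ and in the lower sheet if $j\le0$. Distances between nodes are distances between these vertices.
\end{definition}

We use the function $\gamma(z)=\max\{-z_1,z_1/3,-z_2,z_2/3\}$ on $Q$. It is $1$-Lipschitz for the $\ell_\infty$-norm, and $\gamma(\lambda b)=\lambda M$ for every boundary point $b$ and every $\lambda\in[0,1]$. Set $\eps_0=10^{-5}$.

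\begin{lemma}\label{lem:uncut}
Let $W$ be an induced subgraph of a connected graph $G$, such that only the poles of $W$ have neighbors outside $W$. Let $T_1,T_2$ be dominating trees of stretch at most $\eps_0m$ for the net of $W$ with the metric $d_G$. Then, for each $i\in\{1,2\}$, the net has a grid path from row $-h$ to row $h$ whose consecutive nodes are at distance at most $M/100$ in $T_i$.
\end{lemma}

\begin{proof}
For $-h\le j<h$, the \emph{tile} $(a,j)$ consists of the four nodes in columns $a,a+1$ and rows $j,j+1$. They lie in one sheet. With $r=\max\{r_j,r_{j+1}\}\le2r_j$, their pairwise distances are at most $16r/m+6r/m+2\le48r_j/m$. By Observation~\ref{obs:two}, the tile has diameter at most $r_j/100$ in $T_1$ or in $T_2$.

By symmetry, let $i=1$. Let $S$ be the set of nodes reachable from row $-h$ along grid edges whose ends are at distance at most $M/100$ in $T_1$. Suppose that $S$ misses row $h$. Call a grid edge \emph{cut} if exactly one of its ends is in $S$. No cut edge lies within row $-h$ or row $h$, so each belongs to two tiles. Such tiles have diameter more than $M/100$ in $T_1$, and hence are small in $T_2$ in the above sense.

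Form a graph $Z$ on the tiles by joining the two tiles of each cut edge. Every tile has an even number of cut edges, so all degrees of $Z$ are even. Column $0$ is a path from $S$ to its complement and thus has an odd number of cut edges. Therefore, an odd number of edges of $Z$ join a tile of the form $(m-1,j)$ to the tile $(0,j)$.

Assign to the tile $(a,j)$ the ball of $T_2$ with center at the node $(a,j)$ and radius $r_j/100$. Let $Y$ be the intersection graph of these balls. Tiles adjacent in $Z$ share a node, which lies in both balls. Thus $Z\subseteq Y$.

We claim that tiles $(a,j)$ and $(a',j')$ adjacent in $Y$ have columns at cyclic distance at most $m/8$. Assume that $r_j\ge r_{j'}$. Since $T_2$ is dominating, the two nodes are at distance at most $r_j/50$ in $G$. Sending the vertices of $W$ to their coordinates, and all other vertices of $G$ to the origin, does not increase distances. Allowing for rounding, we get
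\[
D:=\|\lambda_jb_a-\lambda_{j'}b_{a'}\|_\infty\le r_j/50+1\le r_j/4 .
\]
Applying $\gamma$ gives $|\lambda_j-\lambda_{j'}|M\le D$. Since $\|b_{a'}\|_\infty\le3M$, it follows that $\lambda_j\|b_a-b_{a'}\|_\infty\le4D\le\lambda_jM$. So $b_a$ and $b_{a'}$ are within $2M$ of each other along the boundary of $Q$, which has length $16M$. This proves the claim.

For an edge of $Y$, let $\omega\in\mathbb F_2$ be $1$ if the shorter arc of $\Z_m$ between its two columns uses the step between $m-1$ and $0$, and $0$ otherwise. The three arcs of a triangle have total length less than $m$, so $\omega$ sums to zero on triangles. But it sums to one on $Z$, contrary to Lemma~\ref{lem:balls}.
\end{proof}

\section{Inapproximability for two trees}\label{sec:gap}

Let $\Phi$ be a 3-CNF formula. Obtain a loopless multigraph $\Gamma$ from $\Gamma(\Phi,6)$ by doubling every heavy edge. We call its vertices \emph{sites} and let $N$ be its number of edges. There are at most $N$ sites. Let $m=N^c$, for a large integer constant $c$, and let $M$ be the least power of three that is at least $m^2$. We construct an unweighted graph $G$.
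\begin{itemize}
\item Start with the sites.
\item For every edge $pq$ of $\Gamma$, add a new pillow. Join one pole to $p$ and the other to $q$ by \emph{attaching edges}.
\item Add a \emph{root}, and join it to every site by a new path of length $M$, called a \emph{spoke}.
\end{itemize}
Distinct sites are at distance at least $2M$, and $G$ has diameter $O(M)$. Let $X\subseteq V(G)$ consist of the vertices of all nets, with the metric $d_G$. Then
\begin{equation}\label{eq:size}
m\le|X|=O(Nm^2\log m),\qquad |V(G)|=O(Nm^4).
\end{equation}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $G$ has two spanning trees whose stretch is bounded by an absolute constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:formula}, we can color the sites so that color $1$ is independent and color $2$ induces a forest in $\Gamma$. Take the trees $A$ and $B$ of Lemma~\ref{lem:cover} in every pillow.

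The tree $T_1$ consists of all spokes, all copies of $A$, and one attaching edge per pillow. This edge goes to the site of color $1$ if the pillow has one, and to either site otherwise. Thus $T_1$ contains every attaching edge at a site of color $1$, and it has diameter $O(M)$.

Next, take all copies of $B$, all attaching edges at sites of color $2$, and the spokes of these sites without their edges at the root. This is a forest, because color $2$ induces a forest. Extend it to a spanning tree $T_2$.

Pairs at distance at least $M$ have constant stretch in $T_1$. For any other pair $x,y$, a shortest path contains at most one site. If it contains none, it lies within the spokes or within one pillow. In the former case $T_1$ contains it, and in the latter case Lemma~\ref{lem:cover} applies.

Suppose that the path contains a site $p$ of color $i$. Each of its two parts starting at $p$ either stays on the spoke of $p$ without reaching the root, or uses an attaching edge at $p$ and stays in that pillow. The tree $T_i$ contains these spoke edges and attaching edges. By the bound for poles in Lemma~\ref{lem:cover},
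\[
d_{T_i}(x,y)\le d_{T_i}(x,p)+d_{T_i}(p,y)\le C_0\,d_G(x,y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:no}
If $(X,d_G)$ has two dominating trees of stretch at most $\eps_0m$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let the trees be $T_1,T_2$. For a site $p$, let $X_p$ contain, for each pillow attached to $p$, the end row of its net on the side of $p$. These nodes are within $6r_h+2\le14m$ of $p$. By Observation~\ref{obs:two}, the set $X_p$ has diameter at most $84\eps_0m^2\le M/100$ in some $T_i$. Color $p$ by such an $i$.

We show that no cycle of $\Gamma$ is monochromatic. Then the coloring is valid, since heavy edges were doubled, and Lemma~\ref{lem:formula} completes the proof.

Suppose that all sites of a cycle have color $i$. For each edge of the cycle, Lemma~\ref{lem:uncut} gives a path across the net of its pillow. Join consecutive paths by a single step within the appropriate set $X_p$. We obtain a closed walk whose steps have length at most $M/100$ in $T_i$. It is a closed walk in the intersection graph $Y$ of the balls of radius $M/200$ in $T_i$ around all nodes. Nodes adjacent in $Y$ are at distance at most $M/100$ in $G$.

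Fix one pillow $W$ of the cycle. For an edge $xy$ of $Y$, put $\omega(xy)=1$ if $x$ and $y$ are nodes of $W$, one in a negative row and the other in a nonnegative row. Otherwise put $\omega(xy)=0$. The closed walk crosses $W$ once, so $\omega$ sums to one on it over $\mathbb F_2$.

Now consider a triangle $xyz$ of $Y$ with $\omega(xy)=1$. A shortest $x$--$y$-path in $G$ is too short to contain two sites, so it meets the seam of $W$. Hence $z$ is within $M/50$ of the seam and is also a node of $W$. Exactly two edges of the triangle then have $\omega=1$. Thus $\omega$ sums to zero on all triangles, contrary to Lemma~\ref{lem:balls}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:special}(a)]
For fixed $c$, the construction takes polynomial time. Choose $c$ large in terms of $\eps$. By~\eqref{eq:size}, for all large $N$ we have $\eps_0m\ge|X|^{1/2-\eps}$ and $\eps_0m\ge|V(G)|^{1/4-\eps}$. The distances in $X$ are integers of size $O(M)=O(|X|^2)$.

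If $\Phi$ is satisfiable, Lemma~\ref{lem:yes} gives two spanning trees of $G$ with constant stretch. Gupta's theorem turns them into two spanning trees of $K_X$ with constant stretch. If $\Phi$ is unsatisfiable, then by Lemma~\ref{lem:no} every two dominating trees for $X$, and hence for $G$, have stretch more than $\eps_0m$.
\end{proof}

For the Euclidean case, we embed $X$ with a distortion that does not depend on $m$.

\begin{lemma}\label{lem:embed}
One can compute in polynomial time a map $F\colon X\to\frac13\Z^3$ with
\[
N^{-O(1)}d_G(x,x')\le\|F(x)-F(x')\|_2\le N^{O(1)}d_G(x,x'),
\]
where the implicit constants are absolute.
\end{lemma}

\begin{proof}
Number the sites, and separately the pillows, by distinct elements of $[N]$. Let $x$ be a vertex of pillow $e$ with coordinates $z$, and write $\gamma=\gamma(z)$. Suppose that the sheet of $x$ is attached to the site $p$, and the other sheet to $q$. Define
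\[
F(x)=(\xi,\eta,\zeta)=\bigl(25N\gamma+z_1,\ \ 25Ne\gamma+z_2,\ \ 2Mp+(q-p)\gamma\bigr).
\]
On the seam $\gamma=M$, so the two sheets give the same value. Also put $F(p)=(0,0,2Mp)$ for every site $p$.

Along any edge outside the spokes, $F$ changes by $N^{O(1)}$. A path between points of $X$ that uses a spoke has length at least $2M$, while the image of $F$ has diameter $N^{O(1)}M$. This proves the upper bound.

For the lower bound, use primes for the data of $x'$, put $D=\|F(x)-F(x')\|_2$, and write $\lesssim$ for an inequality up to a factor $N^{O(1)}$.

Suppose first that $e=e'$. The third coordinate gives $|\gamma-\gamma'|\le D$. If the sheets differ, it even gives $(M-\gamma)+(M-\gamma')\le D$. The first two coordinates then give $\|z-z'\|_1\lesssim D$. The distance $d_G(x,x')$ is at most $\|z-z'\|_1$ if the sheets are equal. Otherwise it is at most $\|z-z'\|_1+6(M-\gamma)$, since $x$ is within $3(M-\gamma)$ of the seam. In both cases $d_G(x,x')\lesssim D$.

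Now let $e\ne e'$ and, by symmetry, $\xi\le\xi'$. We have $\xi\ge24N\gamma$ and
\[
|\eta-e\xi|=|z_2-ez_1|\le6N\gamma\le\xi/4,
\]
and likewise for $x'$. Hence $|\eta'-e\xi'|\ge3\xi'/4$, and so $|(\eta'-\eta)-e(\xi'-\xi)|\ge\xi'/2$. It follows that $\gamma+\gamma'\lesssim D$. If $p=p'$, then $d_G(x,x')\le6\gamma+6\gamma'+2\lesssim D$, because $\gamma\ge1$ on $X$. If $p\ne p'$, the third coordinate gives $2M\le D+N(\gamma+\gamma')\lesssim D$, while $d_G(x,x')=O(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}(b)]
Output the point set $3F(X)$. By Lemma~\ref{lem:embed}, after rescaling, a cover of either $X$ or $3F(X)$ is a cover of the other, with stretch larger by a factor $N^{O(1)}$. So if $\Phi$ is satisfiable, Lemma~\ref{lem:yes} and Gupta's theorem give stretch $N^{O(1)}$ without Steiner points. If $\Phi$ is unsatisfiable, Lemma~\ref{lem:no} gives stretch at least $m/N^{O(1)}$. By~\eqref{eq:size}, for large $c$ and $N$ the first value is at most $|X|^\eps$ and the second exceeds $|X|^{1/2-\eps}$.
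\end{proof}

\section{NP-hardness for every number of trees}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. Fix $\ell$, $\alpha$, and $\beta$. Put $\varphi(t)=\alpha t+\beta$ and $\rho=\lfloor\varphi(2)/2\rfloor\ge1$, so that
\[
2\rho\le\varphi(2)<2\rho+2.
\]

\subsection{From hypergraphs to tree covers}

Let $H$ be a hypergraph. We call its vertices \emph{sites} and its hyperedges \emph{links}. Let $I(H)$ be the bipartite incidence graph of sites and links. Obtain $G(H)$ from $I(H)$ by adding a root and joining it to every site by a new path of length $\rho$, a \emph{spoke}. The graph $G(H)$ is connected and bipartite, with diameter at most $2\rho+2$.

\begin{lemma}\label{lem:complete}
Suppose that the sites are colored by $[\ell]$ so that every link has at most one site of color $1$ and, for each $i\ge2$, the edges of $I(H)$ at sites of color $i$ form a forest. Then $G(H)$ has an $(\alpha,\beta)$-cover by $\ell$ spanning trees.
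\end{lemma}

\begin{proof}
Let $T_1$ consist of all spokes and one edge at each link, which goes to its site of color $1$ if it has one. For $i\ge2$, let $T_i$ be a spanning tree containing the edges of $I(H)$ at sites of color $i$. Every edge of $G(H)$ lies in some tree. Two links that share a site of color $i$ are at distance two in $T_i$.

All other pairs are served by $T_1$, in which links have depth $\rho+1$, sites have depth $\rho$, and the remaining vertices have smaller depth. Indeed, two links without a common site are at distance at least $4$ in $G(H)$, and $\varphi(4)\ge2\rho+2$. A link and a non-adjacent site are at distance at least $3$, and $\varphi(3)\ge2\rho+1$. Any other non-adjacent pair is at distance at most $2\rho\le\varphi(2)$ in $T_1$.
\end{proof}

Conversely, let dominating trees $T_1,\dots,T_\ell$ form an $(\alpha,\beta)$-cover of $G(H)$. For a site $p$, join two links containing $p$ if they are at distance at most $\varphi(2)$ in $T_i$. The components of the resulting graph are the \emph{$i$-groups at $p$}. Any two links at $p$ lie in a common $i$-group at $p$ for some $i$. Groups at different sites or for different trees are regarded as distinct. Let $J_i$ be the bipartite incidence graph of links and $i$-groups.

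\begin{lemma}\label{lem:forest}
If $I(H)$ has girth more than $6\rho$, then every $J_i$ is a forest.
\end{lemma}

\begin{proof}
Let $Y$ be the intersection graph of the balls of radius $\varphi(2)/2$ in $T_i$ around the links. Links $x,y$ adjacent in $Y$ are at distance less than $2\rho+2$ in $G(H)$. They are therefore joined in $I(H)$ by a path of length at most $2\rho$, which is unique by the girth. Let $\omega(xy)$ be its edge set, viewed as a vector over $\mathbb F_2$. The sum of $\omega$ on a triangle is a subgraph with even degrees and at most $6\rho$ edges, so it is empty. By Lemma~\ref{lem:balls}, $\omega$ sums to zero on all closed walks.

Suppose that $x_1g_1x_2g_2\dots x_tg_t$ is a cycle of $J_i$, where $g_k$ is a group at the site $p_k$ and indices are taken modulo $t$. Within $g_k$ there is a walk of $Y$ from $x_k$ to $x_{k+1}$ whose $\omega$-sum consists of the two edges $x_kp_k$ and $x_{k+1}p_k$. Distinct $i$-groups at one site are disjoint, so $p_{k-1}\ne p_k$. As the links $x_k$ are distinct, these $2t$ edges are distinct. The concatenated closed walk has a nonzero sum, a contradiction.
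\end{proof}

\subsection{Blow-ups of large girth}

\begin{lemma}\label{lem:pattern}
For all integers $s\ge2$ and $k,g\ge4$, and all reals $0<\delta\le1$ and $K>0$, there are an integer $w$ and disjoint families $\mathcal U_1,\dots,\mathcal U_k\subseteq[w]^s$ with the following properties.
\begin{itemize}
\item[(i)] Every tuple has distinct entries, and the incidence graph of $[w]$ and all the tuples has girth more than $g$.
\item[(ii)] If $S_1,\dots,S_s\subseteq[w]$ have size at least $\delta w$, then every $\mathcal U_j$ has more than $Kw$ tuples in $S_1\times\dots\times S_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $D$ with $\delta^sD\ge\max\{2K+2,8(s+1)\}$. For each $j$, sample $Dw$ tuples independently and uniformly. By the Chernoff bound, a fixed product as in (ii) receives fewer than $(K+1)w$ samples of a fixed family with probability at most $e^{-(s+1)w}$. There are at most $k2^{sw}$ choices, so the probability that this ever happens tends to zero as $w$ grows.

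The expected number of samples with a repeated entry is at most $kDs^2$. The expected number of incidence cycles through $t$ samples is at most $(kDw)^ts^{2t}w^{-t}=(kDs^2)^t$. For $t\le g$, these bounds do not depend on $w$. By Markov's inequality, for large $w$ we can, with high probability, destroy all these defects by deleting fewer than $w$ samples. Equal tuples form a $4$-cycle, so the remaining ones are distinct.
\end{proof}

We apply the lemma only with constant parameters, so the families can be built into the reduction.

Let $\Lambda$ be an $s$-uniform hypergraph, possibly with repeated hyperedges. Let $\kappa$ color its hyperedges by $[k]$ so that intersecting hyperedges have different colors. The \emph{blow-up} of $\Lambda$ replaces each vertex $u$ by the \emph{blob} $\{u\}\times[w]$. It replaces each hyperedge $e=(u_1,\dots,u_s)$, ordered arbitrarily, by the links
\[
\{(u_1,a_1),\dots,(u_s,a_s)\},\qquad(a_1,\dots,a_s)\in\mathcal U_{\kappa(e)}.
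\]

\begin{observation}\label{obs:girth}
The incidence graph of the blow-up has girth more than $g$.
\end{observation}

\begin{proof}
Send each site $(u,a)$ to $a$ and each link to its tuple. This is a homomorphism to the incidence graph in~(i). It is injective on the neighbors of a link, because tuples have distinct entries. It is injective on the neighbors of a site, because the hyperedges containing $u$ use disjoint families. So a cycle maps to a closed walk without backtracking, which contains a cycle that is no longer.
\end{proof}

\subsection{The reductions}

Membership in NP is clear for spanning trees, so it remains to prove hardness.

\begin{proof}[Proof of Theorem~\ref{thm:all} for $\ell=2$]
Let $L=6\rho$, and consider $\Gamma(\Phi,L)$ for a 3-CNF formula $\Phi$. Contracting the clause cycles leaves a loopless multigraph $\Lambda$ of heavy edges with degrees at most $2L$. Color its edges properly with $4L$ colors by the greedy algorithm. Apply Lemma~\ref{lem:pattern} with $s=2$, $k=4L$, $g=6\rho$, $\delta=1/L$, and $K=2$.

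We construct a graph $H$ with a blob $\{u\}\times[w]$ for every vertex $u$ of $\Gamma(\Phi,L)$. Each heavy edge is replaced by links as in a blow-up, using its color in $\Lambda$. Each light edge $uv$ is replaced by the $w$ links $\{(u,a),(v,a)\}$. Thus every clause cycle has $w$ disjoint copies, and contracting all copies gives the blow-up of $\Lambda$.

A cycle of $H$ is either such a copy, or its heavy links form a nonempty subgraph with even degrees in the blow-up of $\Lambda$. By Observation~\ref{obs:girth}, $I(H)$ has girth more than $6\rho$. We output $G(H)$.

If $\Phi$ is satisfiable, take the valid coloring of Lemma~\ref{lem:formula} and give all sites of a blob the color of its vertex. Color $1$ is independent in $H$, and color $2$ induces disjoint paths. So Lemma~\ref{lem:complete} applies.

Conversely, suppose that two dominating trees form an $(\alpha,\beta)$-cover. A graph or its complement is connected. Hence, for each site $p$, there is an $i$ such that all links at $p$ lie in a single $i$-group. Color $p$ by $i$. By Lemma~\ref{lem:forest}, $H$ has no monochromatic cycle.

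The two blobs of a heavy edge cannot both have at least $w/L$ sites of the same color. Otherwise, by~(ii), these at most $2w$ sites would span more than $2w$ links and contain a cycle. Every blob is incident to a heavy edge, and the blob at its other end has at least $w/2$ sites of some color. Therefore every blob has a \emph{dominant} color, which is missed by fewer than $w/L$ of its sites, and the ends of a heavy edge have different dominant colors.

If all $L$ blobs of a clause cycle had the same dominant color, then one of the $w$ copies of the cycle would be monochromatic. Thus the dominant colors form a valid coloring, and $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} for $\ell\ge3$]
It is NP-complete to decide whether an $\ell$-regular graph $F$ has a proper edge coloring with $\ell$ colors~\cite{Holyer,LG}. Let $\Lambda$ have the edges of $F$ as vertices. For each $v\in V(F)$, it has one hyperedge formed by the $\ell$ edges at $v$. A greedy vertex coloring of $F$ colors these hyperedges with $\ell+1$ colors, as required for a blow-up.

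Apply Lemma~\ref{lem:pattern} with $s=\ell$, $k=\ell+1$, $g=6\rho$, $\delta=1/\ell$, and $K=12\ell^4$. Let $H$ be the blow-up of $\Lambda$, and output $G(H)$. We refer to the links that replace the hyperedge of $v$ as the \emph{links of $v$}.

Given a proper edge coloring of $F$, color each blob like its edge. Then every link has one site of each color, and Lemma~\ref{lem:complete} applies.

Conversely, suppose that $\ell$ dominating trees form an $(\alpha,\beta)$-cover. By Observation~\ref{obs:girth} and Lemma~\ref{lem:forest}, every $J_i$ is a forest. Let $n_p$ be the number of links at the site $p$. A group at $p$ is \emph{large} if it has at least $n_p/(4\ell)$ links. For each $i$, there are at most $4\ell$ large $i$-groups at $p$. The $\ell$ groups at $p$ that contain a given link together cover all links at $p$, so one of them is large.

A link is \emph{dirty} if it lies in two large $i$-groups for the same $i$, and \emph{clean} otherwise. A clean link lies in at most $\ell$ large groups, and in at least one at each of its $\ell$ sites. Hence it lies in exactly one large group at each of its sites, and these groups belong to different trees.

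The blobs of the edges at $v$ carry at most $4\ell^2w$ large $i$-groups. Since $J_i$ is a forest, at most $4\ell^2w$ links lie in two of them. So at most $4\ell^3w$ links of $v$ are dirty.

Let $g_p$ be a largest group at $p$, and color $p$ by the index of its tree. Sites without links are colored arbitrarily.

\begin{claim}
The number of links at $p$ outside $g_p$ is at most the number of dirty links at $p$.
\end{claim}

\begin{proof}
We may assume that some clean link $x$ at $p$ lies outside $g_p$. Let $g'$ be its large group at $p$. Its other $\ell-1$ groups at $p$ are not large, so $|g_p|\ge|g'|>3n_p/4$. More than $n_p/2$ links lie in both $g'$ and $g_p$. They are dirty, as they lie in two large groups at one site. Fewer than $n_p/4$ links lie outside $g_p$.
\end{proof}

The blob of an edge $uv$ meets only links of $u$ and of $v$, each in one site. It therefore meets at most $8\ell^3w$ dirty links. By the claim, at most $8\ell^3w$ links lie outside $g_p$ at their site $p$ in this blob. Consequently, all but at most
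\[
4\ell^3w+\ell\cdot8\ell^3w\le Kw
\]
links of $v$ are clean and lie in $g_p$ at each of their sites $p$. The sites of such a link have $\ell$ different colors.

Give each edge of $F$ a color that occurs on at least $w/\ell$ sites of its blob. By~(ii), more than $Kw$ links of $v$ have all their sites in the chosen color classes. One of these links has $\ell$ different colors. Thus the edges at $v$ have different colors, and the edge coloring is proper.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For covers by two trees, the exponent that can be guaranteed for every metric is also the best one that can be achieved efficiently, even when the optimum is constant. For every number $\ell\ge2$ of trees, the decision problem is hard at every stretch. Several questions remain.

Our polynomial gap is proved only for two trees, since Observation~\ref{obs:two} fails for three. Is it NP-hard to distinguish constant from polynomial stretch for each $\ell\ge3$? For unweighted graphs and two trees, we do not know whether the exponent $1/4$ can be raised to $1/2$.

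Our reductions also leave room for algorithms that use extra trees. If a metric has a cover by $\ell$ trees with stretch $t$, can one find in polynomial time a cover whose size and stretch are bounded by functions of $\ell$ and $t$ alone?

Finally, Theorem~\ref{thm:all} concerns the abstract Steiner model of~\cite{AFGSS} at full coverage. It does not answer the question posed there about parameterization above a universal coverage guarantee.

\begin{thebibliography}{99}\small
\bibitem{AFGSS} A.~Agrawal, F.~V. Fomin, P.~A. Golovach, S.~Saurabh, and K.~Simonov, Distance coverage by spanning trees, arXiv:2611.37570, 2026.
\bibitem{BIS} M.~B\u{a}doiu, P.~Indyk, and A.~Sidiropoulos, Approximation algorithms for embedding general metrics into trees, SODA 2007.
\bibitem{BFN} Y.~Bartal, O.~N. Fandina, and O.~Neiman, Covering metric spaces by few trees, J. Comput. System Sci. 130 (2022).
\bibitem{BKT} A.~Bikeev, A.~Kupavskii, and M.~Turevskii, Tree covers of size 2 for the Euclidean plane, arXiv:2508.16875, 2025.
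\bibitem{Buneman} P.~Buneman, A note on the metric properties of trees, J. Combin. Theory Ser. B 17 (1974).
\bibitem{CC} L.~Cai and D.~G. Corneil, Tree spanners, SIAM J. Discrete Math. 8 (1995).
\bibitem{CHTX} Y.~Chen, S.~Huang, Z.~Tan, and H.~Xu, Improved lower bounds on tree covers, arXiv:2607.27264, 2026.
\bibitem{CTX} Y.~Chen, Z.~Tan, and H.~Xu, Lower bounds on tree covers, arXiv:2508.10376, 2025.
\bibitem{DYL} F.~F. Dragan, C.~Yan, and I.~Lomonosov, Collective tree spanners of graphs, SIAM J. Discrete Math. 20 (2006).
\bibitem{EP} Y.~Emek and D.~Peleg, Approximating minimum max-stretch spanning trees on unweighted graphs, SIAM J. Comput. 38 (2008).
\bibitem{Erdos} P.~Erd\H{o}s, Graph theory and probability, Canad. J. Math. 11 (1959).
\bibitem{Gavril} F.~Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, J. Combin. Theory Ser. B 16 (1974).
\bibitem{Gupta} A.~Gupta, Steiner points in tree metrics don't (really) help, SODA 2001.
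\bibitem{GKR} A.~Gupta, A.~Kumar, and R.~Rastogi, Traveling with a Pez dispenser (or, routing issues in MPLS), SIAM J. Comput. 34 (2005).
\bibitem{Holyer} I.~Holyer, The NP-completeness of edge-coloring, SIAM J. Comput. 10 (1981).
\bibitem{LMSZ} H.~Le, L.~Milenkovi\'c, S.~Solomon, and T.~Zhang, Covering the Euclidean plane by a pair of trees, preprint, 2025.
\bibitem{LPTT} H.~Le, H.~Pham, C.~Than, and T.~Tran, Covering planar and minor-free graphs: three trees are both necessary and sufficient for a constant stretch, arXiv:2608.13508, 2026.
\bibitem{LG} D.~Leven and Z.~Galil, NP completeness of finding the chromatic index of regular graphs, J. Algorithms 4 (1983).
\bibitem{MS} J.~Matou\v{s}ek and A.~Sidiropoulos, Inapproximability for metric embeddings into $\R^d$, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{PPT} A.~Petruschka, N.~Petruschka, and E.~Tzalik, Almost tight bounds for tree covers, arXiv:2611.36129, 2026.
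\bibitem{RR} Y.~Rabinovich and R.~Raz, Lower bounds on the distortion of embedding finite metric spaces in graphs, Discrete Comput. Geom. 19 (1998).
\bibitem{ST} M.~Skotnica and M.~Tancer, NP-hardness of computing PL geometric category in dimension 2, SIAM J. Discrete Math. 37 (2023).
\end{thebibliography}

\end{document}
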